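\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\sz}{\mathsf{z}}

\begin{document}

\title{A Short Proof of the Rate and Redundancy Bounds for Codes that Correct Tandem Duplications in Nanopore Reads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a common model of nanopore sequencing, a $q$-ary sequence of length $n$ is observed through the compositions of its windows of length $\ell$, and a backtracking error repeats $k$ consecutive observations. Yu, Ye, and Schwartz proved that the optimal asymptotic rate for correcting any number of such errors is at most the capacity of the $(0,k+\ell-2)$ run-length constraint, with equality when $\ell\mid k$. We give a short, self-contained proof of this theorem, and we improve their lower bounds without the Lov\'asz Local Lemma. For a fixed number $t$ of errors, the same method shows that the optimal redundancy is $t\log_q n+O(1)$ for all $k$ and $\ell$, which was known for $\ell\mid k$. We also show that the rate stated in their preprint for the separate case $k=1$, $\ell\geq2$, is too small.
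\end{abstract}

\begin{IEEEkeywords}
DNA storage, nanopore channel, tandem duplication, run-length constraints
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{D}{NA} is dense and durable enough to serve as an archival medium~\cite{CGK}, provided that what is written in it can be read back reliably. A nanopore sequencer reads a strand by drawing it through a narrow opening and measuring a signal that depends on several neighboring bases at once. The strand sometimes slips backwards, and a stretch of the signal is then recorded twice.

Information-theoretic models of this device were developed in~\cite{MDK}. In the combinatorial model considered here, each measurement reveals the multiset of the $\ell$ bases in the pore. Substitution errors in this model were treated in~\cite{BYWY,SG}, and a single deletion in~\cite{BYWY2}. For the variant in which a measurement also reveals the order of the bases, \cite{XC,YG} relate deletions to periodic factors of the stored sequence.

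A slip by $k$ bases is a tandem duplication of length $k$ in the list of measurements. When $\ell=1$, this is the duplication channel of Jain, Farnoud, Schwartz, and Bruck~\cite{JFSB}, who found the optimal rate for any number of errors. Kova\v{c}evi\'c and Tan~\cite{KT} found the optimal redundancy, up to an additive constant, for a fixed number of errors. General $\ell$ was taken up by Yu, Ye, and Schwartz~\cite{YYS}.\footnote{Statement numbers, and our comments on $k=1$, refer to the arXiv version of~\cite{YYS}. We have not compared it with the text of the journal version.} Their main theorem~\cite[Theorem~19]{YYS} says that the optimal asymptotic rate $\rho$ for any number of errors satisfies
\[
\rho\leq\log_q\lambda_{k+\ell-2,q},\qquad\text{with equality if }\ell\mid k,
\]
where $\lambda_{r,q}$ is the largest real root of $X^{r+2}-qX^{r+1}+q-1$. They also bound $\rho$ from below. For $t$ errors, they show that redundancy $t\log_q n+O(1)$ always suffices, and that it is necessary when $\ell\mid k$. We know of no other proofs of these results.

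Our contribution is a simpler proof of all of them. We keep the derivative of~\cite{JFSB}, and the plan of~\cite{YYS} of comparing an optimal code with the sequences that have no long $k$-periodic factor. Two observations then do the work.
\begin{itemize}
\item If the last $\ell-1$ letters before a slip agree with those $k$ places earlier, then no window can detect the seam (Lemma~\ref{lem:lift}). This gives the upper bound on $\rho$ directly. It replaces the partition by depth, the monotonicity lemma, and the entrywise commutation check behind~\cite[Theorem~16]{YYS}.
\item The condition for a repetition in the measurements is linear in the indicator vectors of the letters. If $\ell\mid k$, it makes one indicator vector the midpoint of two others, so all three coincide (Lemma~\ref{lem:mid}). This replaces the case analysis of~\cite[Lemma~13]{YYS}.
\end{itemize}
The first observation also gives the converse for $t$ errors, by packing lengthened sequences where~\cite{YYS} packs shortened ones. The insertion--deletion equivalence and the run statistics that~\cite{YYS} imports from~\cite{KT} become unnecessary, and so does the hypothesis $\ell\mid k$. In addition, an induction replaces the Local Lemma, and a polynomial checksum replaces the Bose--Chowla theorem.

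One further statement of~\cite{YYS} cannot be reproved. Its Theorem~12 asserts that $\rho=\log_q(q-1)$ when $k=1$ and $\ell\geq2$, and we show that $\rho$ is always larger. The results of~\cite{YYS} quoted above do not depend on it. Table~\ref{tab:results} gives the full comparison.

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:unbounded} proves the main theorem (Theorem~\ref{th:main}) and then the complementary bounds. Section~\ref{sec:bounded} treats a fixed number of errors, and Section~\ref{sec:conc} lists what is still open.

\section{Preliminaries}
\label{sec:prelim}

The integers $q\geq2$ and $k,\ell\geq1$ are fixed. Implied constants may depend on them and on the number of errors $t$. We write $[n]=\{1,\dots,n\}$. For $\bx=(x_1,\dots,x_n)$ we let $\bx[i,j]=(x_i,\dots,x_j)$, where positions outside $[n]$ are blank. A \emph{factor} is a block of consecutive letters, and $0^r$ is a block of $r$ zeros.

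Let $\sz_0,\dots,\sz_{q-1}$ be the standard basis of $\Z^q$. The \emph{composition} of a sequence $\bw$ over $\Z_q$ is $c(\bw)=\sum_i\sz_{w_i}$, with blanks contributing nothing. The \emph{read vector} of $\bx\in\Z_q^n$ is
\[
\cR(\bx)=\bigl(R_1(\bx),\dots,R_{n+\ell-1}(\bx)\bigr),\qquad R_i(\bx)=c(\bx[i-\ell+1,i]).
\]
The map $\cR$ is injective, since $R_i(\bx)$ and $x_1,\dots,x_{i-1}$ determine $x_i$.

Over any alphabet, a \emph{duplication} replaces a sequence $\bw$ of length $N$ by
\[
T_j(\bw)=\bw[1,j]\,\bw[j-k+1,N]\qquad\text{for some }k\leq j\leq N.
\]
A \emph{descendant} of $\bw$ is the result of zero or more duplications.

\begin{definition}
Let $t$ be a positive integer or $\infty$. A code $\cC\subseteq\Z_q^n$ \emph{corrects $t$ duplications} if no sequence can be reached from the read vectors of two distinct codewords by at most $t$ duplications each. Its \emph{redundancy} is $n-\log_q|\cC|$. The largest size of such a code is $M_t(n)$, and
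\[
\rho=\lim_{n\to\infty}\frac1n\log_q M_\infty(n).
\]
\end{definition}

The limit exists by Remark~\ref{rem:limit}. Our estimates of $M_t(n)$ are proved at finite lengths and do not use this fact.

\section{Correcting Any Number of Duplications}
\label{sec:unbounded}

We start with two standard tools, both found in~\cite{JFSB}, and include their proofs. The first describes the effect of a duplication. The name ``nucleus'' is from~\cite{YYS}.

\begin{definition}
Let $\bw$ be a sequence of length $N\geq k$ over an Abelian group. Its \emph{head} is $\bw[1,k]$, and its \emph{derivative} is $\partial\bw=(w_i-w_{i-k})_{k<i\leq N}$. Write
\begin{equation}
\label{eq:runs}
\partial\bw=0^{r_1}a_1\,0^{r_2}a_2\cdots a_{h-1}\,0^{r_h},\qquad a_i\neq0,\quad r_i\geq0.
\end{equation}
The \emph{nucleus} of $\bw$ consists of the head, the list of the $a_i$, and the list of the residues $r_i\bmod k$.
\end{definition}

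The group is $\Z_q$ for stored sequences and $\Z^q$ for read vectors. The head and the derivative may be prescribed arbitrarily, and together they determine $\bw$. The operation $T_j$ keeps the head and inserts $0^k$ after the first $j-k$ entries of the derivative. Thus \emph{a duplication adds $k$ to one freely chosen $r_i$ and changes nothing else.}

\begin{lemma}[\cite{JFSB}]
\label{lem:nucleus}
Two sequences have a common descendant if and only if their nuclei are equal.
\end{lemma}
\begin{IEEEproof}
Duplications preserve the nucleus. Conversely, if the nuclei agree, raise each $r_i$ in both sequences to the larger of its two values.
\end{IEEEproof}

So a code corrects any number of duplications exactly when its read vectors have distinct nuclei. In particular, the code of~\cite[Construction~1]{YYS}, which has one codeword per nucleus, has size $M_\infty(n)$.

The second tool is the number $F_s(n)$ of sequences in $\Z_q^n$ with no factor $0^s$. Sorting them by the position of the first nonzero letter gives $F_s(n)=(q-1)\sum_{i=1}^sF_s(n-i)$ for $n\geq s$. Let $\lambda\geq1$ be the unique positive solution of $(q-1)\sum_{i=1}^s\lambda^{-i}=1$. Multiplying this equation by $\lambda^s(\lambda-1)$ identifies $\lambda$ as $\lambda_{s-1,q}$. Since $\lambda^n$ obeys the same recurrence as $F_s(n)$, induction gives
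\begin{equation}
\label{eq:rll}
F_s(n)=\Theta(\lambda_{s-1,q}^{\,n}).
\end{equation}

We now come to the first of the two observations. It is the lengthening counterpart of a deletion identity in the proof of~\cite[Theorem~16]{YYS}.

\begin{lemma}
\label{lem:lift}
Let $\by$ arise from $\bx\in\Z_q^n$ by keeping the head and inserting $0^k$ into $\partial\bx$ immediately after a factor $0^{\ell-1}$. Then $\cR(\by)$ arises from $\cR(\bx)$ by one duplication.
\end{lemma}
\begin{IEEEproof}
We have $\by=T_j(\bx)$, where $x_i=x_{i-k}$ for $j-\ell+2\leq i\leq j$. Hence, blanks included,
\[
y_i=x_i\quad(i\leq j),\qquad\qquad y_i=x_{i-k}\quad(i\geq j-\ell+2).
\]
A window ending at $i\leq j$ lies in the first range, so $R_i(\by)=R_i(\bx)$. A window ending at $i>j$ lies in the second, so $R_i(\by)=R_{i-k}(\bx)$. That is, $\cR(\by)=T_j(\cR(\bx))$.
\end{IEEEproof}

\begin{example}
Let $q=4$, $k=3$, $\ell=2$, and $\bx=12013$, so that $\partial\bx=01$. Inserting $000$ after the zero gives $\by=12012013$. The windows of $\by$ are $1,12,20,01,\underline{12,20,01},13,3$. Without the underlined repetition, they are the windows of $\bx$.
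\end{example}

All lower bounds on $\rho$, except the one special to $k=1$, will come from a single code.

\begin{definition}
A sequence $\bw\in\Z_q^{2k+\ell-1}$ is \emph{bad} if
\begin{equation}
\label{eq:bad}
c(\bw[i,i+\ell-1])=c(\bw[i+k,i+k+\ell-1])\qquad\text{for all }i\in[k].
\end{equation}
Let $\cG(n)$ be the set of sequences in $\Z_q^n$ with no bad factor.
\end{definition}

\begin{lemma}
\label{lem:good}
If $n\geq k+\ell$, then $\cG(n)$ corrects any number of duplications.
\end{lemma}
\begin{IEEEproof}
For $1\leq e<\ell$, the only windows with exactly $e$ letters end at $e$ and at $n+\ell-e$, and these positions are more than $k$ apart. So a zero of $\partial\cR(\bx)$ always compares two full windows, and a factor $0^k$ of $\partial\cR(\bx)$ yields a bad factor of $\bx$. For $\bx\in\cG(n)$, all zero runs of $\partial\cR(\bx)$ are therefore shorter than $k$. The nucleus then determines $\cR(\bx)$, and hence $\bx$.
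\end{IEEEproof}

Here is the second observation. Its conclusion is part of~\cite[Lemma~13]{YYS}.

\begin{lemma}
\label{lem:mid}
If $\ell\mid k$ and $\bw$ is bad, then $\partial\bw=0^{k+\ell-1}$.
\end{lemma}
\begin{IEEEproof}
Put $u_i=\sz_{w_{i+k}}-\sz_{w_i}$ for $i\in[k+\ell-1]$. By~\eqref{eq:bad}, any $\ell$ consecutive $u_i$ sum to zero. Hence $(u_i)$ has period $\ell$, and $\ell\mid k$ gives $u_i=u_{i+k}$ for $i<\ell$. This equation reads
\[
\sz_{w_i}+\sz_{w_{i+2k}}=2\sz_{w_{i+k}},
\]
which forces $w_i=w_{i+k}$. Thus $u_1=\dots=u_{\ell-1}=0$, and the zero sums make the other $u_i$ vanish one after another.
\end{IEEEproof}

The main theorem follows.

\begin{theorem}[{\cite[Theorem~19]{YYS}}]
\label{th:main}
For all $q\geq2$ and $k,\ell\geq1$, we have $\rho\leq\log_q\lambda_{k+\ell-2,q}$. Equality holds if $\ell\mid k$.
\end{theorem}
\begin{IEEEproof}
Let $n\geq k+\ell$. Given $\bx\in\Z_q^n$, keep its head, and replace a factor $0^{k+\ell-1}$ of its derivative by $0^{\ell-1}$ for as long as possible. The result $\bx'$ has length between $k$ and $n$, and $\partial\bx'$ avoids $0^{k+\ell-1}$. By Lemma~\ref{lem:lift}, $\cR(\bx)$ is a descendant of $\cR(\bx')$, so the two have the same nucleus. By Lemma~\ref{lem:nucleus}, distinct codewords $\bx$ give distinct $\bx'$. Therefore
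\[
M_\infty(n)\leq q^k\sum_{j=0}^{n-k}F_{k+\ell-1}(j).
\]
If $\ell\mid k$, then by Lemma~\ref{lem:mid} every $\bx\in\Z_q^n$ whose derivative avoids $0^{k+\ell-1}$ lies in $\cG(n)$. Lemma~\ref{lem:good} gives
\[
M_\infty(n)\geq q^kF_{k+\ell-1}(n-k).
\]
Both claims now follow from~\eqref{eq:rll}.
\end{IEEEproof}

We turn to lower bounds that need no divisibility. In part~2 below, the count of bad sequences is that of~\cite[Lemma~18]{YYS}. The induction is the counting method used for pattern avoidance by Rosenfeld~\cite{Ros}, a relative of the power-series method of Bell and Goh~\cite{BG}.

\begin{theorem}
\label{th:lower}
Let $m=\min(k,\ell)$ and $s=k+m-1$. Then
\begin{enumerate}
\item $\rho\geq\log_q\lambda_{k-1,q}$;
\item $\rho\geq\log_q\beta$ for every $\beta>0$ with $\beta+m!\,\beta^{1-s}\leq q$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:good}, it is enough to bound $g_n=|\cG(n)|$ from below.

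1) For $i\in[n]$, let $y_i$ be the sum modulo $q$ of the letters of $\bx[i-\ell+1,i]$. The map $\bx\mapsto\by$ is unitriangular, so it permutes $\Z_q^n$. A bad factor of $\bx$ creates a factor $0^k$ of $\partial\by$. Hence $g_n\geq q^kF_k(n-k)$, and~\eqref{eq:rll} applies.

2) Suppose that all but the last $s$ letters of a bad sequence $\bw$ are given, that is, its first $\max(k,\ell)$ letters. After cancelling any overlap, the case $i=1$ of~\eqref{eq:bad} says that the next $m$ letters are a rearrangement of $\bw[1,m]$. Each of the cases $i=2,\dots,k$ then fixes one more letter. So there are at most $m!$ completions.

We show by induction that $g_{n+1}\geq\beta g_n$ for all $n\geq0$. If $n+1<2k+\ell-1$, then $g_{n+1}=qg_n\geq\beta g_n$. Otherwise, consider the $qg_n$ one-letter extensions of members of $\cG(n)$. An extension outside $\cG(n+1)$ ends in a bad factor, and removing its last $s$ letters leaves a member of $\cG(n+1-s)$. Thus
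\[
g_{n+1}\geq qg_n-m!\,g_{n+1-s}\geq(q-m!\,\beta^{1-s})g_n\geq\beta g_n.
\]
As $g_0=1$, we get $g_n\geq\beta^n$.
\end{IEEEproof}

\begin{remark}
Theorem~\ref{th:lower} implies the lower bounds of~\cite{YYS}. A sequence that is nonzero in every $k$th position avoids $0^k$, so part~1 gives $\rho\geq1-\frac1k\log_q\frac{q}{q-1}$, which is~\cite[Remark~22]{YYS}. Next, let $k,\ell\geq2$, $P=m!/q^s$, and $d=4k+2\ell-4$. Both cases of~\cite[Theorem~21]{YYS} assume $4dP\leq1$ and assert
\[
\rho\geq\log_q\bigl(q(1-\gamma)\bigr),\qquad\gamma=\frac{1-\sqrt{1-4dP}}{2d}.
\]
Since $s-1\leq d$, Bernoulli's inequality gives $P=\gamma(1-d\gamma)\leq\gamma(1-\gamma)^{s-1}$. This is the condition of part~2 for $\beta=q(1-\gamma)$. The gain can be large. For $q=4$, $k=2$, and $\ell=5$, the choice $\beta=3.866$ gives $\rho>0.975$, whereas~\cite[Table~II]{YYS} lists $0.896241$.
\end{remark}

\begin{remark}
\label{rem:limit}
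For completeness, we check that the limit defining $\rho$ exists. Let $\bx$ and $\by$ have lengths $a,b\geq k+\ell$. To obtain $\partial\cR(\bx\by)$, drop the last $\ell-1$ entries of $\partial\cR(\bx)$ and the first $\ell-1$ entries of $\partial\cR(\by)$, and join what remains by $k+\ell-1$ new entries. The dropped and new entries depend only on the $k+\ell$ letters on each side of the junction. These letters and the nuclei of $\cR(\bx)$ and $\cR(\by)$ therefore determine the nucleus of $\cR(\bx\by)$. So $\log_q M_\infty(n)+2(k+\ell)$ is subadditive on $n\geq k+\ell$, and its ratio to $n$ converges by Fekete's lemma.
\end{remark}

Finally, let $k=1$ and $\ell\geq2$. The proof of~\cite[Theorem~12]{YYS} replaces each difference $\sz_b-\sz_a$ by $b-a\in\Z_q$. This is harmless for a complete derivative, but it loses information once the zeros have been removed. The lost information is enough to raise the rate.

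\begin{proposition}
\label{prop:k1}
If $k=1$ and $\ell\geq2$, then $\rho\geq\frac1{\ell+1}\log_q\bigl((q-1)^{\ell+1}+1\bigr)>\log_q(q-1)$.
\end{proposition}
\begin{IEEEproof}
For $\bx\in\Z_q^n$, call $i\in[n-\ell]$ a \emph{stall} if $x_{i+\ell}=x_i$, and a \emph{move} otherwise. Let $\cC(n)$ consist of the sequences that begin with $0^\ell$ and in which, for every stall $i$, the index $i+1$ is a move and $x_{i+1}\neq x_i$.

The entries of $\partial\cR(\bx)$ are $\sz_{x_{i+\ell}}-\sz_{x_i}$ for $i\in[n-\ell]$, together with $\ell-1$ nonzero entries at each end. So the nucleus lists, in order, the pairs $(x_i,x_{i+\ell})$ at the moves. This list determines $\bx\in\cC(n)$. Indeed, suppose that $\bx[1,i+\ell-1]$ is known and $(a,b)$ is the first unused pair. If $a=x_i$, then $i$ is a move, $x_{i+\ell}=b$, and the pair is used up. If $a\neq x_i$, then $i$ is a stall and $x_{i+\ell}=x_i$. Hence $\cC(n)$ corrects any number of duplications.

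A member of $\cC(n)$ has $(q-1)^{\ell+1}$ extensions in $\cC(n+\ell+1)$ that add only moves. Take one of them. Since $x_{n-\ell+1}\neq x_{n+1}$, we have $x_i\neq x_{i+1}$ for some $i$ with $n-\ell<i\leq n$. Keep $\bx[1,i+\ell-1]$, which includes $x_{i+1}$ because $\ell\geq2$. Make $i$ a stall and finish with moves. This is one more extension in $\cC(n+\ell+1)$. Therefore $|\cC(\ell+r(\ell+1))|\geq((q-1)^{\ell+1}+1)^r$ for all $r\geq0$.
\end{IEEEproof}

\begin{table}
\caption{The results proved here and their counterparts in~\cite{YYS}}
\label{tab:results}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|l|l|l|l}
\hline\hline
Errors & Parameters & Result & Here & In~\cite{YYS}\\
\hline
$\infty$ & all $k,\ell$ & $\rho\leq\log_q\lambda_{k+\ell-2,q}$ & Theorem~\ref{th:main} & Theorem 19\\
$\infty$ & $\ell\mid k$ & $\rho=\log_q\lambda_{k+\ell-2,q}$ & Theorem~\ref{th:main} & Theorem 19\\
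$\infty$ & all $k,\ell$ & $\rho\geq\log_q\lambda_{k-1,q}$ and $\rho\geq\log_q\beta$ & Theorem~\ref{th:lower} & Remark 22, Theorem 21 (weaker)\\
$\infty$ & $k=1$, $\ell\geq2$ & $\rho>\log_q(q-1)$ & Proposition~\ref{prop:k1} & Theorem 12 (asserts equality)\\
$t$ & all $k,\ell$ & optimal redundancy $t\log_q n+O(1)$ & Theorem~\ref{th:bounded} & Corollary 24, Theorem 25 ($\ell\mid k$)\\
\hline\hline
\end{tabular}
\end{table}

\section{Correcting a Fixed Number of Duplications}
\label{sec:bounded}

Now let $t$ be a fixed positive integer. As in~\cite{KT,YYS}, the decoder only has to learn which runs in~\eqref{eq:runs} have grown. We use a checksum made of symmetric functions. This is a classical device~\cite{Var,GS}, and versions of it were applied to repetition errors in~\cite{DA,TEB}.

\begin{construction}
\label{con:checksum}
Let $n\geq k$. By Bertrand's postulate, there is a prime $p$ with $n+\ell<p\leq2(n+\ell)$. For $\bw$ as in~\eqref{eq:runs}, put
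\[
Q_{\bw}(X)=\prod_{i=1}^h(1-iX)^{\lfloor r_i/k\rfloor}\in\F_p[X].
\]
Partition the sequences $\bx\in\Z_q^n$ according to $Q_{\cR(\bx)}\bmod X^{t+1}$, and take a largest class as the code.
\end{construction}

The converse is a sphere-packing argument in the manner of~\cite{Lev,KT}. Lemma~\ref{lem:lift} lets us carry it out in $\Z_q^{n+tk}$, whatever $k$ and $\ell$ are.

\begin{theorem}
\label{th:bounded}
For all fixed $q\geq2$ and $k,\ell,t\geq1$, we have $M_t(n)=\Theta(q^n/n^t)$. Equivalently, the optimal redundancy is $t\log_q n+O(1)$.
\end{theorem}
\begin{IEEEproof}
Every $Q_{\bw}$ has constant term $1$. So Construction~\ref{con:checksum} has at most $p^t$ classes, and its code has size $\Omega(q^n/n^t)$. Suppose that $\bx$ is a codeword, and that $\bw$ is received after $e\leq t$ duplications in the runs numbered $i_1,\dots,i_e$, with repetitions allowed. Then
\[
Q_{\bw}=Q_{\cR(\bx)}\cdot E,\qquad E=(1-i_1X)\cdots(1-i_eX).
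\]
Modulo $X^{t+1}$, the polynomial $Q_{\cR(\bx)}$ is known and invertible. Since $\deg E\leq t$, the decoder obtains $E$. All run numbers lie in $[p-1]$, so factoring $E$ reveals them with their multiplicities. Shortening these runs recovers $\cR(\bx)$, and hence $\bx$.

For the converse, cut the beginning of $\partial\bx$ into $N=\lfloor(n-k)/\ell\rfloor$ blocks of length $\ell$. Call a block \emph{marked} if it equals $0^{\ell-1}1$. For uniform $\bx\in\Z_q^n$, the derivative is uniform, so the number of marked blocks is binomial with mean $\mu=Nq^{-\ell}=\Theta(n)$. Chernoff's bound says that such a variable is below $\mu/2$ with probability at most $\exp(-\mu/8)$. Put $r=\lceil\mu/2\rceil$, and let $n$ be large enough that $r\geq t$.

Let $\cC$ correct $t$ duplications, and let $\bx\in\cC$ have at least $r$ marked blocks. Choose $t$ of them and insert $0^k$ just before the final $1$ of each, keeping the head. Distinct choices lengthen distinct sets of zero runs, so we obtain at least $\binom rt$ sequences $\by\in\Z_q^{n+tk}$. By Lemma~\ref{lem:lift}, each $\cR(\by)$ arises from $\cR(\bx)$ by $t$ duplications. No $\by$ can therefore come from two codewords, and
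\[
|\cC|\leq\frac{q^{n+tk}}{\binom rt}+q^n\exp(-\mu/8)=O\!\left(\frac{q^n}{n^t}\right).
\]
\end{IEEEproof}

\section{Conclusion}
\label{sec:conc}

Both upper bounds on code size follow from one fact: a duplication in the stored sequence that is preceded by $\ell-1$ matching letters is also a duplication in the read vector. Its proof uses only that each measurement is a function of its window, so these two bounds hold for any such function. Divisibility enters in one place, the midpoint argument of Lemma~\ref{lem:mid}.

The value of $\rho$ for $\ell\nmid k$ is not determined here. In view of Proposition~\ref{prop:k1}, this question includes the case $k=1$, $\ell\geq2$. For a fixed number of errors, it would be interesting to find the constant term of the optimal redundancy and an efficient encoder that attains it.

\end{document}
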